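\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cell}{\mathit{Cell}}
\numberwithin{equation}{section}

\begin{document}
\title{Cellular covers of modules in stable homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Guti\'errez's theorem that the cellularization of a module over a connective ring inherits a unique module structure. The proof deals with a single morphism and consists of one adjunction formula and two equations. It needs no connective covers, no closure properties of cellular objects and no generator. We deduce that a cellularization map onto a connective ring is a ring map only if it is invertible, and we recover the description of the cellularizations of Eilenberg-Mac\,Lane spectra.
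\end{abstract}
\maketitle

\section{Introduction}
The $A$-cellularization $\Cell_A X\to X$, which goes back to Farjoun's work on spaces~\cite{Far96}, is the universal approximation of $X$ by an object assembled from $A$. Guti\'errez studied its effect on algebraic structures in connective monogenic stable homotopy categories~\cite{HPS97}. His main result \cite[Theorem~5.1]{Gut12a} says that, for a connective ring $E$, an $E$-module $M$ and an arbitrary object $A$, exactly one $E$-module structure on $\Cell_A M$ makes $\Cell_A M\to M$ a module map. The counterpart for localizations of spectra is in~\cite{CG05}.

The proof in \cite{Gut12a} constructs the action by means of the connective cover $F^c$ of the internal hom. It thus depends on the connective cover functor and on a description of cellular equivalences in terms of $F^c$. The unit and associativity laws are left to the reader. The treatment of Casacuberta, Ravent\'os and Tonks has two parts: smashing with $E$ preserves the class of $A$-cellular spectra, and a colocalization lifts to the algebras over any monad that preserves colocal objects \cite[\S4 and Example~10.8]{CRT21}. An enriched version of the first part appears in \cite[\S2]{Gut15}. For strict modules in model categories, which we do not consider, see \cite{Gut12b}, \cite{CRT21}, \cite{GRSO21} and~\cite{WY16}.

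In this paper we discard both $A$ and the functor $\Cell_A$. We keep only the map $c\colon N\to M$, where $N=\Cell_A M$, and the fact that maps $\Sigma^kN\to M$ with $k\ge 0$ lift uniquely along $c$. This point of view is borrowed from the theory of \emph{cellular covers} of groups and modules~\cite{FGS07}, where the analogous statement is \cite[Proposition~2.1]{GRS12}. The definition of connectivity passes the unique lifting property from $N$ to $E\otimes N$, and from there to $E\otimes E\otimes N$. These three objects account for the unit law, the action and the associativity law, respectively.

The earlier arguments are already short, and the idea of obtaining the action by adjunction is taken from~\cite{Gut12a}. What we gain is that the auxiliary constructions and lemmas disappear. The complete proof, given in Section~\ref{modules}, starts from the definitions and quotes no result. In particular, the category need not be connective or monogenic, or have a model.

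The last two sections contain consequences. In Section~\ref{rings} we show that connectivity of $E$ is necessary and explain why rings behave differently from modules. In Section~\ref{EM} we reprove that a cellularization of an Eilenberg-Mac\,Lane spectrum is concentrated in two consecutive dimensions \cite[Theorem~6.3]{Gut12a}, without using the computation of maps between $H\Z$-modules from~\cite{CG05}.

\section{Cellularization of module structures}
\label{modules}
Let $\T$ be a triangulated category with a compatible closed symmetric monoidal structure, with unit $S$, tensor product $\otimes$ and internal hom $F$. We suppress the unit and associativity isomorphisms. The theorem below uses nothing about the triangulation except that $\Sigma(X\otimes Z)\cong \Sigma X\otimes Z$. By adjunction, this gives bijections
\begin{equation}
\label{adj}
\T(\Sigma^k(X\otimes Z),Y)\cong \T(\Sigma^k X,F(Z,Y)),
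\end{equation}
natural in $Y$. For a morphism $f$, we write $\T(X,f)$ for composition with $f$, and we put $\pi_kY=\T(\Sigma^kS,Y)$.

\begin{defn}
Let $A$ be an object of $\T$.
\begin{itemize}
\item[(i)] We call $f$ an \emph{$A$-cellular equivalence} if $\T(\Sigma^kA,f)$ is bijective for all $k\ge 0$.
\item[(ii)] We call $Z$ \emph{$A$-cellular} if every $A$-cellular equivalence is a $Z$-cellular equivalence, and \emph{connective} if it is $S$-cellular.
\item[(iii)] An \emph{$A$-cellularization} of $M$ is an $A$-cellular equivalence $\Cell_AM\to M$ with $A$-cellular source.
\item[(iv)] A \emph{cellular cover} of $M$ is a morphism $c\colon N\to M$ that is an $N$-cellular equivalence.
\end{itemize}
\end{defn}

By (ii), every $A$-cellularization is a cellular cover. The notions in (i)--(iii) are those of \cite{Gut12a}. In particular, $E$ is called connective there when $E\cong\Cell_SE$, which says that $E$ is $S$-cellular. In a connective monogenic stable homotopy category this amounts to $\pi_kE=0$ for $k<0$; see \cite[Proposition~7.1.2]{HPS97}.

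A \emph{ring} is a monoid $(E,\mu,\eta)$ in $\T$. An \emph{$E$-module} is an object $M$ with a morphism $m\colon E\otimes M\to M$ satisfying $m(\eta\otimes 1)=1$ and $m(1\otimes m)=m(\mu\otimes 1)$. A \emph{module map} $f\colon (M',m')\to(M,m)$ is a morphism with $fm'=m(1\otimes f)$.

\begin{thm}
\label{main}
Let $E$ be a connective ring, $(M,m)$ an $E$-module and $c\colon N\to M$ a cellular cover, for instance $\Cell_AM\to M$ for any object $A$. Then there is exactly one $E$-module structure on $N$ for which $c$ is a module map.
\end{thm}

\begin{proof}
Suppose that $c$ is a $Z$-cellular equivalence. By \eqref{adj} with $X=S$, the map $F(Z,c)$ is an $S$-cellular equivalence. It is therefore an $E$-cellular equivalence, because $E$ is connective. By \eqref{adj} with $X=E$, the map $c$ is an $(E\otimes Z)$-cellular equivalence.

Applying this to $Z=N$ and then to $Z=E\otimes N$, we find that
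$$
\T(N,c),\qquad \T(E\otimes N,c),\qquad \T(E\otimes E\otimes N,c)
$$
are bijective. By the second bijection, there is a unique $\overline m\colon E\otimes N\to N$ such that $c\,\overline m=m(1\otimes c)$. It satisfies
\begin{align*}
c\,\overline m(\eta\otimes 1)&=m(\eta\otimes 1)\,c=c,\\
c\,\overline m(1\otimes\overline m)&=m(1\otimes m)(1\otimes 1\otimes c)
=m(\mu\otimes 1)(1\otimes 1\otimes c)=c\,\overline m(\mu\otimes 1).
\end{align*}
The first and third bijections allow us to cancel $c$ in these equations, which leaves the two module axioms.
\end{proof}

\begin{rem}
\label{stable}
The same equations give the variant in \cite[Remark~5.2]{Gut12a}, in which $E$ is arbitrary, $S$ generates $\T$ and $\Cell_A$ commutes with suspension. Put $N=\Cell_AM$. Then $\Sigma^kN\cong\Cell_A\Sigma^kM$ is $A$-cellular for every $k\in\Z$, so $\pi_kF(N,c)$ is bijective for every $k\in\Z$ by \eqref{adj}. Since $S$ generates, $F(N,c)$ is invertible. Hence $\T(X\otimes N,c)$ is bijective for all $X$, and we again have the three bijections.
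\end{rem}

\section{Cellularization of ring structures}
\label{rings}
A left ideal that contains the unit is the whole ring. The usual proof of this fact also applies to cellular covers.

\begin{prop}
\label{unit}
Let $E$ be any ring, $(N,\overline m)$ an $E$-module and $c\colon N\to E$ a module map that is a cellular cover. If $\eta=cu$ for some $u\colon S\to N$, then $c$ is invertible.
\end{prop}
\begin{proof}
Put $s=\overline m(1\otimes u)\colon E\to N$. Then $cs=\mu(1\otimes cu)=\mu(1\otimes\eta)=1$. Thus $csc=c$, and $sc=1$ because $\T(N,c)$ is injective.
\end{proof}

\begin{cor}
Let $E$ be a ring.
\begin{itemize}
\item[{\rm (i)}] If $E$ is connective, then a cellular cover $c\colon N\to E$ is a ring map for some ring structure on $N$ if and only if it is invertible.
\item[{\rm (ii)}] If an $S$-cellularization $c\colon N\to E$ is a module map for some $E$-module structure on $N$, then $E$ is connective.
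\end{itemize}
\end{cor}
\begin{proof}
In (i), Theorem~\ref{main} makes $c$ a module map. If it is also a ring map, then $\eta$ factors through it and Proposition~\ref{unit} applies. The converse is transport of structure. In (ii), $\eta$ factors through $c$ because $\T(S,c)$ is bijective. Hence $E\cong N$ by Proposition~\ref{unit}, and $N$ is $S$-cellular.
\end{proof}

By Remark~\ref{stable}, part (i) also holds for $\Cell_AE\to E$ with $E$ arbitrary, provided that $S$ generates and $\Cell_A$ commutes with suspension. Part (ii) shows that the hypothesis on $E$ in Theorem~\ref{main} cannot be weakened when $\Cell_SE$ exists. A similar observation about strict modules is made in the introduction of \cite{CRT21}.

A cellularization of a connective ring may even have no ring structure at all. The next example is among those in \cite[6.1.1]{Gut12a}. We check it directly, without homological localizations.

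\begin{exmp}
In the homotopy category of spectra, let $A=\bigvee_{k\in\Z}\Sigma^kH(\Q/\Z)$. Since $\Sigma A\cong A$, both the $A$-cellular equivalences and the $A$-cellular objects are invariant under $\Sigma^{\pm1}$, so $\Cell_A$ commutes with suspension. Consider the triangle
$$
\Sigma^{-1}H(\Q/\Z)\stackrel{c}{\longrightarrow} H\Z\longrightarrow H\Q\longrightarrow H(\Q/\Z).
$$
We have $\T(\Sigma^kA,H\Q)\cong\Hom(\pi_{-k}A,\Q)=0$ for all $k\in\Z$, so $c$ is an $A$-cellular equivalence. Its source is a retract of $A$, and is $A$-cellular because a retract of a bijection is a bijection. Hence $\Cell_AH\Z\cong\Sigma^{-1}H(\Q/\Z)$. This spectrum is nonzero and has $\pi_0=0$. It admits no ring structure, since $\eta=0$ would force $1=\mu(\eta\otimes 1)=0$.
\end{exmp}

\section{Cellular covers of Eilenberg-Mac\,Lane spectra}
\label{EM}
Now let $\T$ be the homotopy category of spectra, with smash product $\wedge$. We use the following standard facts; see \cite{Ada74}. For an ordinary ring $R$, the spectrum $HR$ is a connective ring, there is a ring map $H\Z\to HR$, and $HG$ is an $HR$-module for every $R$-module $G$. The homotopy groups of an $HR$-module are $R$-modules. For an abelian group $B$ and an integer $k$, realizing a free presentation of $B$ by a map between wedges of $k$-spheres and taking the cofibre gives a Moore spectrum $W$. It has these properties:
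\begin{itemize}
\item[(a)] Every homomorphism $B=\pi_kW\to\pi_kY$ is induced by a map $W\to Y$.
\item[(b)] $H\Z\wedge W\cong\Sigma^kHB$, and $\eta\wedge 1\colon W\to H\Z\wedge W$ is bijective on $\pi_k$.
\item[(c)] $\T(W,\Sigma^nHG)=0$ for all $G$ unless $n=k$ or $n=k+1$.
\end{itemize}

A \emph{stable $R$-GEM} is a spectrum isomorphic to $\bigvee_{k\in\Z}\Sigma^kHG_k$ for some $R$-modules $G_k$. We regard it as an $HR$-module summand by summand. The following statement contains \cite[Corollary~6.2 and Theorem~6.3]{Gut12a}.

\begin{thm}
Let $M$ be a stable $R$-GEM and $c\colon N\to M$ a cellular cover.
\begin{itemize}
\item[{\rm (i)}] The spectrum $N$ is a stable $R$-GEM, and it has a unique $HR$-module structure for which $c$ is a module map.
\item[{\rm (ii)}] If $M=\Sigma^nHG$, then $N\cong\Sigma^{n-1}HB\vee\Sigma^nHC$ for some $R$-modules $B$ and~$C$.
\end{itemize}
\end{thm}
\begin{proof}
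Theorem~\ref{main} gives the module structure, so each $B_k=\pi_kN$ is an $R$-module. Let $\overline m$ and $m$ denote the restricted actions of $H\Z$ on $N$ and $M$. We split $N$ in the classical way. By (a), there are Moore spectra $W_k$ and maps $u_k\colon W_k\to N$ that are bijective on $\pi_k$. Put
$$
v_k=\overline m(1\wedge u_k)\colon \Sigma^kHB_k\cong H\Z\wedge W_k\longrightarrow N.
$$
Since $v_k(\eta\wedge 1)=u_k$, property (b) shows that $v_k$ is bijective on $\pi_k$. So the maps $v_k$ define an isomorphism $\bigvee_k\Sigma^kHB_k\cong N$, which proves (i).

For (ii), note that $cv_k=m(1\wedge cu_k)$, and this vanishes for $k\notin\{n-1,n\}$ by~(c). Let $e\colon N\to N$ be the identity on the summands of index $n-1$ and $n$, and zero on the others. Then $ce=c$. Since $\T(N,c)$ is injective, $e=1$, so the other summands are zero.
\end{proof}

\end{document}
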